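# A short proof of Bonino's topological Poincaré–Birkhoff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonino proved that a homeomorphism of the closed annulus, isotopic to the identity and with at most one fixed point, pushes either an essential curve or a crossing arc off itself, except at the fixed point. We give a short, self-contained proof of the most general form of his theorem. It uses no Brouwer theory, no brick decompositions and no earlier version of the Poincaré–Birkhoff theorem.

## 1. Introduction

Let $\mathbb A=\mathbb R/\mathbb Z\times[0,1]$. Its universal cover is the strip $\tilde{\mathbb A}=\mathbb R\times[0,1]\subset\mathbb C$, with projection $\Pi$ and deck transformation $\tau(z)=z+1$. In both spaces we call the boundary components the *bottom* and the *top*, so the bottom of the strip is $\mathbb R$. A *crossing arc* joins the bottom to the top and meets them only at its endpoints.

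Let $h$ be a homeomorphism of $\mathbb A$ isotopic to the identity. Its *Nielsen classes* are the sets $\Pi(\operatorname{Fix}H)$, possibly empty, where $H$ is a lift of $h$. Two classes are *consecutive* if they are nonempty and come from lifts $H$ and $\tau H$.

**Theorem** (Bonino [3, Theorem 3.2]). *Assume that*

- *(i) $h$ has no fixed point on some boundary component;*
- *(ii) $h$ has no two consecutive Nielsen classes;*
- *(iii) $h$ has finitely many fixed points, and those in the interior have index $0$.*

*Then, for some Nielsen class $N$, at least one of the following holds.*

1. *There is a subannulus $B$, bounded by a boundary component of $\mathbb A$ and an essential Jordan curve $J$ disjoint from that component, such that $J\cap h(J)=J\cap N$ and either $h(B)\subsetneq B$ or $h^{-1}(B)\subsetneq B$.*
2. *There is a crossing arc $\alpha$ such that $\alpha\cap h(\alpha)=\alpha\cap N$ and $h(\alpha)$ does not meet both local sides of $\alpha$.*

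We prove the last condition in the following precise form. If $\mathbb A$ is cut open along $\alpha$, then $h(\alpha)$ lifts to an arc in the resulting rectangle that is disjoint from one of the two copies of $\alpha$.

**Corollary** ([3, Theorem 3.1]). *If $h$ has at most one fixed point, then 1 or 2 holds with $\operatorname{Fix}h$ in place of $N$.*

### Previous work

Under the boundary twist condition, the curve $J$ was found by Kerékjártó [8] when there is no fixed point, and by Carter [4] when there is one. Guillou [7] and Le Calvez and Wang [9] gave other proofs of Carter's theorem. Without the twist condition, the fixed point free case is due to Bonatti and Guillou [6, Théorème 5.1].

To my knowledge, the only previous proof of the full theorem is Bonino's. It uses:

- an equivariant brick decomposition, adapted to the boundary by a maximality argument;
- a closed-disc refinement of Franks' lemma [5], which rests on Brouwer's lemma on translation arcs;
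- Winkelnkemper's generalization of the Poincaré–Birkhoff theorem [11];
- Kerékjártó's theorem on intersections of Jordan domains, and a lemma from an earlier paper on frontiers of unions of bricks;
- a final case analysis with an inductive surgery on arcs, parts of which are also referred to that earlier paper.

### What is new

The contribution of this paper is the proof, which needs none of these ingredients. It assumes only winding numbers, the Jordan–Schoenflies theorem, and elementary facts about regular values and transversality. There are three simplifications.

- Chains of small round discs and one winding number computation replace the bricks and Brouwer theory (Lemma 2).
- One explicit finite union replaces both Winkelnkemper's theorem and the inductive surgery (Lemma 4). This is the main new step.
- Erasing loops from a path replaces the final case analysis (Section 5).

Several ideas are borrowed. The factorization $\tau=HG$ and the attractor–repeller dichotomy are as in [3]. Chains go back to Birkhoff [2], and in the form of disc chains to Franks [5]. The path in Lemma 2 is a *positive path* in the sense of Le Calvez and Wang [9], and we treat it by the triangle argument familiar from Hopf's Umlaufsatz. Unions of images of an attractor under a commuting map appear in [3] and in [1, Proposition 3.1]. There the union is finite because all orbits of that map drift to the right. Lemma 4 needs no drift.

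## 2. Preliminaries

### Two commuting maps

By (i) we may assume that $h$ has no fixed point on the bottom. Let $H$ be the lift with $x<H(x)<x+1$ for $x\in\mathbb R$. By (ii), one of $H$ and $\tau^{-1}H$ has no fixed point. Conjugating by $(x,y)\mapsto(-x,y)$ exchanges the roles of these two lifts, so we may assume that it is $\tau^{-1}H$.

Put $G=\tau H^{-1}$. This is a fixed point free lift of $h^{-1}$, and
$$HG=GH=\tau .$$

For $f\in\{H,G\}$, the set $\operatorname{Fix}f$ is closed and discrete. Put $S_f=\tilde{\mathbb A}\setminus\operatorname{Fix}f$. Then:

- **(a)** $f$ commutes with $\tau$, and $x<f(x)<x+1$ for $x\in\mathbb R$.
- **(b)** The vector $f(z)-z$ has winding number $0$ along every loop in $S_f$.

For (b), push the loop into the interior of the strip. The winding number is then an integer combination of indices of interior fixed points, and these vanish by (iii).

### Traps

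Let $f$ be a homeomorphism of a surface $S$. Write $\operatorname{cl}$ for closure in $S$, and write $X\Subset Y$ if $\operatorname{cl}X\subset Y$. No compactness is implied. An open set $U\subset S$ is an *$f$-trap* if $f(U)\Subset U$. For such a set:

- **(T1)** $S\setminus\operatorname{cl}U$ is an $f^{-1}$-trap, because $f^{-1}(S\setminus U)\subset S\setminus \operatorname{cl}U$.
- **(T2)** A component $U'$ of $U$ that meets $f(U')$ is an $f$-trap, because $f(\operatorname{cl}U')$ is a connected subset of $U$.

Call $U\subset S_f$ a *right half* if, for some $m$,
$$S_f\cap\{x\ge m\}\subset U\subset\{x>-m\}.$$
The set $S_f\cap\{x\ge m\}$ is connected. Since $H$ and $G$ preserve $S_f$ and move points a bounded distance, they and their inverses take right halves to right halves.

### Separation

All our curves come from the following special case of the classical plane separation theorem [10, Chapter VI]. We include a proof.

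**Lemma 1.** *Let $T\subset\mathbb A$ be finite, and let $P,Q$ be disjoint closed subsets of $\mathbb A\setminus T$. Suppose that $P\cup T$ contains the bottom and $Q\cup T$ contains the top. Then $\mathbb A\setminus(P\cup Q)$ contains an essential Jordan curve.*

*Proof.* Cap off $\mathbb A$ to a sphere $\Sigma$, and add the open caps to $P$ and $Q$ respectively. Take a smooth function on $\Sigma\setminus T$ equal to $0$ on $P$ and to $1$ on $Q$. Let $M$ be the level set of a regular value in $(0,1)$. Join the two caps by a path $\eta$ in $\Sigma\setminus T$ transverse to $M$. It crosses $M$ an odd number of times.

Surround the points of $T$ by small disjoint discs that miss $\eta$ and have boundaries transverse to $M$. Discard the components of $M$ lying inside these discs. Since $M$ is a closed submanifold of $\Sigma\setminus T$, finitely many components remain. Each is a circle, or an open arc whose ends converge to points of $T$.

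The arcs form a finite graph with vertex set $T$. Every vertex has even degree, because $M$ crosses the small circle around it an even number of times. So the remaining components can be grouped into Jordan curves that are disjoint outside $T$. One of these curves is crossed by $\eta$ an odd number of times, and therefore separates the caps. ∎

## 3. A trap for each map

Fix $f\in\{H,G\}$. Call a set *free* if it is disjoint from its image under $f$. For $z\in\tilde{\mathbb A}$ and $r>0$, let $D(z,r)=\{w\in\tilde{\mathbb A}:|w-z|<r\}$. Call $D(z,r)$ a *cell* if $D(z,3r)$ is free.

The cells are convex, form an open cover of $S_f$, and are permuted by $\tau$. The union of two intersecting cells is free, since it lies in the triple of the one with larger radius.

A *chain* is a sequence of cells $D_0,\dots,D_n$, with $n\ge0$, such that $f(D_i)\cap D_{i+1}\neq\emptyset$ for all $i<n$. It *starts in* any set that meets $D_0$, and *ends in* any set that meets $D_n$.

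**Lemma 2.** *No chain starts in $[1,\infty)$ and ends in $(-\infty,0]$.*

*Proof.* Otherwise take a shortest such chain, and real points $a\in D_0$ and $b\in D_n$ with $a\ge1$ and $b\le0$. We claim that
$$D_j\cap f^{\,j-i-1}(D_i)=\emptyset\qquad(i\le j).\tag{1}$$
For $j=i$ this holds because $D_i$ is free. For $j=i+1$ it holds because $D_i\cup D_{i+1}$ is not free. Now let $k=j-i-1\ge1$, and suppose that $z\in D_i$ and $f^k(z)\in D_j$. Replacing the $k$ cells between $D_i$ and $D_j$ by $k-1$ cells containing $f(z),\dots,f^{k-1}(z)$ gives a shorter chain. This proves (1).

The sets $E_i=f^{-i}(D_i)$ are path connected, and consecutive ones meet. So there is a path $\gamma:[0,1]\to S_f$ from $a$ to $c=f^{-n}(b)\le0$ that runs through $E_0,\dots,E_n$ in order. By (1), $f(E_j)\cap E_i=\emptyset$ for $i\le j$. Hence
$$v(s,t)=f(\gamma(t))-\gamma(s)$$
does not vanish on the triangle $0\le s\le t\le1$. At the corners, (a) gives
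$$v(0,0)=f(a)-a>0,\qquad v(0,1)=f(c)-a<0,\qquad v(1,1)=f(c)-c>0 .$$

On the side $s=0$ we have $\operatorname{Im}v\ge0$, so the argument of $v$ goes from $0$ to $\pi$. On the side $t=1$ we have $\operatorname{Im}v\le0$, so it continues from $\pi$ to $2\pi$. It therefore increases by $2\pi$ along the diagonal as well. In other words, $f(z)-z$ makes one full turn along $\gamma$.

Close up $\gamma$ with the segment $[c,a]$, on which $f(x)-x>0$. The resulting loop contradicts (b). ∎

**Lemma 3.** *Either alternative 1 of the Theorem holds, or some right half of $S_f$ is an $f$-trap.*

*Proof.* Let $X^+$ be the union of the cells of all chains starting in $[1,\infty)$. If $z\in\operatorname{cl}X^+$, then any cell containing $f(z)$ meets $f(X^+)$, and so lies in $X^+$. Thus $X^+$ is an $f$-trap in $S_f$.

The set $X^+$ is also connected. Indeed, it contains $[1,\infty)$, and for each such chain the connected set
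$$D_n\cup f(D_{n-1})\cup\dots\cup f^n(D_0)\subset X^+$$
meets that ray.

Likewise, the union $X^-$ of the cells of all chains ending in $(-\infty,0]$ is a connected $f^{-1}$-trap containing $(-\infty,0]$. By Lemma 2,
$$f(X^+)\cap X^-=\emptyset .$$

*Case 1: both $X^+$ and $X^-$ meet the top.* Then each of the connected open sets $f(X^+)$ and $X^-$ contains a crossing arc. The set $X^-$ lies to the left of the arc in $f(X^+)$. So $S_f\setminus\operatorname{cl}X^-$ has a component $U$ that contains $S_f\cap\{x\ge m\}$ for large $m$. This component lies to the right of the arc in $X^-$, so it is a right half. It is an $f$-trap by (T1) and (T2).

*Case 2: one of them, $X^\pm$, misses the top.* Let $g\in\{h,h^{-1}\}$ be the map covered by $f^{\pm1}$. Put $N=\Pi(\operatorname{Fix}f)$, which is the Nielsen class of the lift $H$ or $G^{-1}$.

The set $\bigcup_n\tau^n(X^\pm)$ is defined like $X^\pm$, with $\mathbb R$ in place of the ray, so it is a trap for the same reason. Hence $X=\Pi(X^\pm)$ is a connected $g$-trap in $\mathbb A\setminus N$. It contains the bottom and misses the top. Apply Lemma 1 with
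$$T=N,\qquad P=g(\operatorname{cl}X),\qquad Q=\mathbb A\setminus(N\cup X).$$
We obtain an essential Jordan curve $J\subset X\cup N$ disjoint from $P$.

The set $P$ is connected and contains the bottom. So $J$ and the bottom bound a subannulus $B$, and
$$g(J\setminus N)\subset P\subset B\setminus J .$$
Since $g$ fixes $N$ pointwise, it follows that $g(B)\subsetneq B$ and $J\cap g(J)=J\cap N$. The last equality then holds for $g^{-1}$ too. This is alternative 1. ∎

## 4. A common trap

**From now on, assume that alternative 1 fails.** Put $F=\operatorname{Fix}H$ and $S=\tilde{\mathbb A}\setminus F$. Both sets are invariant under $H$, $G$ and $\tau$.

**Lemma 4.** *Some connected right half $W$ of $S$ is both an $H$-trap and a $G$-trap.*

*Proof.* Apply Lemma 3 to $H$ and to $G$, and intersect the second trap with $S$. This gives right halves $U,V$ of $S$ such that $U$ is an $H$-trap and $V$ is a $G$-trap. Since $H(U)$ and $G(V)$ are right halves too, there is $k\ge1$ with
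$$\tau^k(U)\subset G(V),\qquad \tau^k(V)\subset H(U).$$

As $S$ is a metric space, we can interpolate open sets
$$H(U)=U_{-k}\Subset U_{-k+1}\Subset\dots\Subset U_k=U,$$
$$G(V)=V_{-k}\Subset V_{-k+1}\Subset\dots\Subset V_k=V .$$
Define the open right half
$$W=\bigcup_{-k\le i<k}\bigl(G^i(U_i)\cup H^i(V_i)\bigr).$$

We check $G(W)\Subset W$ term by term. Let $-k\le i<k$. Since $G(V_i)\Subset G(V)\subset V_i$ and $G$ commutes with $H$,
$$G\bigl(H^i(V_i)\bigr)\Subset H^i(V_i)\subset W.$$
Next, $G\bigl(G^i(U_i)\bigr)\Subset G^{i+1}(U_{i+1})$. If $i+1<k$, this last set is a term of $W$. If $i+1=k$, it is
$$G^k(U)=H^{-k}\tau^k(U)\subset H^{-k}(V_{-k})\subset W .$$

The union is finite, so $W$ is a $G$-trap. By symmetry it is an $H$-trap. Finally, by (T2), we may replace $W$ by its component that contains $S\cap\{x\ge m\}$ for large $m$. ∎

## 5. The arc

Orient all crossing arcs upward. By Jordan–Schoenflies, a crossing arc $\beta$ of the strip has two complementary components $L(\beta)$ and $R(\beta)$, each with frontier $\beta$. The component $L(\beta)$ contains the left end of the strip and lies along the left-hand side of $\beta$; similarly for $R(\beta)$ on the right.

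Write $\beta\prec\beta'$ if $\beta'\setminus F\subset R(\beta)$. In that case $\beta'$ misses $L(\beta)$, because $F$ is discrete. Hence $L(\beta)\subset L(\beta')$ and $R(\beta')\subset R(\beta)$. So $\prec$ is transitive. It is also preserved by $H$ and $\tau$.

### Step 1: an arc in the strip

Put
$$P=H(\operatorname{cl}W)\cup G(\operatorname{cl}W),\qquad Q=S\setminus W.$$
These are disjoint closed subsets of $S$, and $P$ is a connected right half. Fold $\mathbb A$ onto $[-m,m]\times[0,1]$ by the at most two-to-one map
$$\psi(t,r)=\bigl(m(1-2r),\ \sin^2\pi t\bigr).$$
For large $m$, Lemma 1 applies to $\psi^{-1}(F)$, $\psi^{-1}(P)$ and $\psi^{-1}(Q)$. The resulting essential curve meets both $t=0$ and $t=\frac12$. Its image under $\psi$ therefore contains a crossing arc $\beta$, and $\beta$ misses $P\cup Q$.

Thus $\beta\setminus F\subset W$, and the images of $\beta\setminus F$ under $H$ and $G$ lie in $P\subset R(\beta)$. This says that $\beta\prec H(\beta)$ and $\beta\prec G(\beta)$. Applying $H$ to the second relation gives
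$$\beta\prec H(\beta)\prec\tau(\beta).\tag{2}$$

### Step 2: erasing loops

By (2) and transitivity, all the arcs $\tau^n(\beta)$ and $\tau^nH(\beta)$, for $n\in\mathbb Z$, are pairwise disjoint outside $F$. So the path $\Pi(\beta)$ meets itself, and meets its image under $h$, only in the finite set $N=\Pi(F)$.

This path visits $N$ finitely many times. Erasing its loops one at a time leaves a crossing arc $\alpha\subset\Pi(\beta)$, and
$$\alpha\cap h(\alpha)=\alpha\cap N .$$

### Step 3: the image lies on one side

Let $\tilde\alpha$ be a lift of $\alpha$, and let $e$ be a component of $\tilde\alpha\setminus F$. By construction, $e$ is also a component of $\beta'\setminus F$ for some translate $\beta'=\tau^n(\beta)$. Moreover, $\tilde\alpha$ and $\beta'$ traverse $e$ in the same direction.

Each endpoint $p$ of $\bar e$ is fixed by $H$ or lies on the boundary of the strip. If it is not fixed, join it to $H(p)$ along the boundary. Together with $\bar e$ and $H(\bar e)$, these segments form a Jordan curve. Let $\Delta\subset\tilde{\mathbb A}$ be the open disc that it bounds.

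By (2), this curve misses the connected unbounded sets $L(\beta')$ and $R(\tau\beta')$. So $\Delta$ misses their closures, and these closures together contain every translate of $\beta$. Consequently
$$\Delta\subset R(\beta')\qquad\text{and}\qquad\Delta\cap\tilde\alpha=\emptyset.$$

Near an inner point of $e$, the oriented arcs $\tilde\alpha$ and $\beta'$ coincide, and hence so do $R(\tilde\alpha)$ and $R(\beta')$. Thus $\Delta$ meets $R(\tilde\alpha)$ and, being connected, lies in it. Since $H(\bar e)\subset\overline\Delta$ and $e$ was arbitrary,
$$H(\tilde\alpha)\subset\overline{R(\tilde\alpha)} .$$

Finally, a point of $H(\tilde\alpha)\cap\tau(\tilde\alpha)$ would project into $h(\alpha)\cap\alpha\subset N$. It would then be fixed by $H$, and so lie in $\tilde\alpha\cap\tau(\tilde\alpha)$, which is empty. Hence $H(\tilde\alpha)$ misses $\tau(\tilde\alpha)$. Since $H(x)<x+1$ on the bottom, $H(\tilde\alpha)\subset L(\tau\tilde\alpha)$.

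So $H(\tilde\alpha)$ lies in the rectangle between $\tilde\alpha$ and $\tau(\tilde\alpha)$, and misses the side $\tau(\tilde\alpha)$. This is alternative 2, and the Theorem is proved. ∎

### Proof of the Corollary

Conditions (i) and (ii) are clear. For (iii), suppose that the fixed point is interior. Take a lift $H$ fixing its preimages, and a rectangle $[a,a+1]\times[0,1]$ with one of them in its interior. The index is the winding number of $H(z)-z$ around the boundary of this rectangle. The contributions of the vertical sides cancel, and the vector has constant direction on each horizontal side. So the index is $0$, and the Theorem applies.

If $C$ is the resulting curve or arc, then
$$C\cap N\subset C\cap\operatorname{Fix}h\subset C\cap h(C)=C\cap N ,$$
so $N$ may be replaced by $\operatorname{Fix}h$. ∎
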